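# Fixed-rate zero-delay codes attain the Gaussian causal rate–distortion function up to a gap of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be the causal information rate–distortion function of a stationary Gaussian source in $\mathbb R^n$, evaluated at mean-square error $D$. We prove that deterministic zero-delay codes with packets of fixed length attain distortion $D$ at rate $R+O(\log(1+\min(n,R)))$. The implied constant is absolute, and no Markov or spectral assumption is needed. This gap has the optimal worst-case order for every $n$ and $R$, even among entropy-coded causal codes. The same upper bound holds for LQG control, which answers, up to this gap, a question of Kostina and Hassibi. Both upper bounds follow from one theorem: any causal Gaussian observation process can be replaced by a fixed-rate bit stream that is at least as good for estimating every linear function of the source at every time.

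## 1. Introduction

### 1.1 The problem

We write $x^t=(x_1,\dots,x_t)$ and $\log=\log_2$. The letters $C,c$ denote positive absolute constants that may change from line to line. Gaussian processes are centered. A *linear form* is a finite linear combination of coordinates.

A process $y$ is *causal* with respect to $x=(x_t)_{t\ge1}$ if, for every $t$, $y^t$ and $x$ are conditionally independent given $x^t$. The *distortion* of a reproduction $\hat x$ is $\limsup_L L^{-1}\sum_{t\le L}E|x_t-\hat x_t|^2$.

A **$(b,T)$-code** sends a packet of exactly $b$ bits once every $T$ samples, and nothing else. The packet sent at time $t$ depends only on $x^t$. The decoder's output at time $t$ depends only on the packets sent up to time $t$. The rate is $b/T$. A *randomized* code may also use a shared seed $\omega$, independent of the source, which may set the phase of the packet schedule.

We compare three functions, each an infimum subject to distortion at most $D$.

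- $R^{\rm it}(D)$ is the infimum of $\limsup L^{-1}I(x^L;\hat x^L)$ over causal $\hat x$. This is the causal information rate–distortion function [1, 3].
- $R^{\rm op}(D)$ is the infimum of $\limsup L^{-1}H(\hat x^L\mid\omega)$ over reproductions $\hat x_t=f_t(x^t,\omega)$. This is the optimal rate of causal codes [4], with dither allowed.
- $R^{\rm fix}(D)$ is the infimum of $b/T$ over deterministic $(b,T)$-codes.

Clearly $R^{\rm it}\le R^{\rm op}\le R^{\rm fix}$. Derpich, Guerrero and Østergaard [1] prove a stationarity theorem for $R^{\rm it}$ for Markov sources in order to relate it to operational rates. They note that the gap between $R^{\rm op}$ and $R^{\rm it}$ is unknown in general.

### 1.2 Previous results

Write $R$ for the information lower bound. The best general upper bounds use *variable-length* codes.

- For scalar Gaussian sources, the gap is at most $0.254$ bits for causal codes and $1.254$ bits for zero-delay codes [1, 2], building on [5].
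- With $r$ active dimensions, the zero-delay gap is at most $0.254r+1$ for Gauss–Markov sources [7] and $0.754r+1$ for LQG control [6].
- At high resolution the gap is $O(\log n)$ [8].
- Atay, Chandrasekaran and Kostina [9] obtain the gap $\log(R+3.4)+2$, plus a term vanishing with the horizon, for general sources and plants.

These bounds control only the expected packet length. None of these gaps tends to zero with $R$, so they give little information at low rates per sample, for example for finely sampled sources.

Less is known for *fixed-length* packets. Adaptive quantizers attain the minimum rate for stability [10]. Greedily optimal schemes are known for scalar plants [11], and the cost can be made to converge to the unconstrained optimum as the rate grows [12]. For Gauss–Markov sources, [13] gives a bound with both a rate penalty and a multiplicative distortion penalty. Kostina and Hassibi [8, Part II] pose as an open question whether an adaptive fixed-rate scheme can approach the information lower bounds. On the converse side, a positive gap is known to occur [14].

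### 1.3 New results

Put
$$\mathsf g(n,R)=\log\bigl(1+\min(n,R)\bigr).$$

**Theorem 1 (the worst-case gap).**

(a) For every stationary Gaussian source in $\mathbb R^n$ and every $D>0$, with $R=R^{\rm it}(D)$,
$$R\le R^{\rm op}(D)\le R^{\rm fix}(D)\le R+C\,\mathsf g(n,R).$$

(b) For every $n\ge1$ and $R>0$ there are a stationary Gauss–Markov source in $\mathbb R^n$ and a $D>0$ such that $R^{\rm it}(D)=R$ and $R^{\rm op}(D)\ge R+c\,\mathsf g(n,R)$.

Part (a) gives $R^{\rm fix}\le C R^{\rm it}$ in every dimension and at every rate. To my knowledge this is new even for $R^{\rm op}$.

For scalar sources, $R^{\rm it}$ exceeds Shannon's rate–distortion function by at most half a bit [2, 5]. So for every scalar stationary Gaussian source, zero delay and fixed packet length together cost only an absolute constant number of bits over Shannon's limit.

The central result needs no stationarity. Let $x$ be any Gaussian process with finite-dimensional samples. A **Gaussian observation of dimension $n$ and rate $R$** is an $\mathbb R^n$-valued causal process $y$, jointly Gaussian with $x$, such that $I(x^t;y_t\mid y^{t-1})\le R$ for all $t$.

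**Theorem 2 (digitization).** For every Gaussian observation of dimension $n$ and rate $R>0$, there is a randomized $(b,T)$-code with $T=\max(1,\lfloor 1/(3R)\rfloor)$ and
$$b/T\le R+C\,\mathsf g(n,R)$$
that has the following property. Let $\mathcal D_t$ be generated by the seed and the packets sent up to time $t$. For every $t$ and every linear form $\xi$ in $x$,
$$E\bigl(\xi-E[\xi\mid\mathcal D_t]\bigr)^2\le \operatorname{Var}(\xi\mid y^t).\tag{1}$$

For control, consider the fully observed plant $s_{t+1}=As_t+Ba_t+v_t$ in $\mathbb R^n$. The $v_t$ are i.i.d. $N(0,W)$ with $W\succ0$, the initial state is an independent Gaussian, and $A$ may be unstable. The cost is
$$\limsup_L L^{-1}\sum_{t\le L}E[s_t^\top Qs_t+a_t^\top\Phi a_t],\qquad Q\succeq0,\ \Phi\succ0.$$
Assume the control Riccati equation has a stabilizing solution $\Pi$. Set
$$K=-(B^\top\Pi B+\Phi)^{-1}B^\top\Pi A,\qquad \Theta=K^\top(B^\top\Pi B+\Phi)K.$$
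It is known [15; 16, Section III] that every code attaining cost $\gamma$, even with shared randomness, has rate at least
$$\mathcal R(\gamma)=\inf\Bigl\{\tfrac12\log\frac{\det(APA^\top+W)}{\det P}:\ 0\prec P\preceq APA^\top+W,\ \operatorname{tr}(\Theta P)+\operatorname{tr}(W\Pi)\le\gamma\Bigr\}.$$

**Theorem 3 (fixed-rate LQG control).** For every $\gamma>\operatorname{tr}(W\Pi)$ and $R>\mathcal R(\gamma)$, some randomized $(b,T)$-code and controller attain cost at most $\gamma$ with $b/T\le R+C\,\mathsf g(n,R)$.

The constants are large and not optimized, and no claim is made about computational efficiency. At moderate rates, the earlier bounds remain numerically better for variable-length codes.

### 1.4 Method

We replace the Gaussian noise in the innovations form of $y$ by quantization noise, as in [2, 5]. The quantizer uses an adaptive scale [10], rejection sampling [17] and a buffer [18]. Three further ingredients give the theorem.

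1. An unbiased quantizer for an ellipsoid has only logarithmic redundancy (Section 3).
2. The loop is stable in $L^p$ for some $p>2$. This lets a two-bit unbiased sketch stand in for any word delayed in the buffer (Section 4).
3. At low rates, one sharper measurement per block compensates for the delay of sending in blocks (Section 5).

## 2. Innovations form

**Lemma 4.** For a Gaussian observation of dimension $n$ and rate $R$, there are $\mathbb R^n$-valued variables $z_t=u_t+w_t$ such that:

1. the $w_t$ are i.i.d. $N(0,I)$ and independent of $x$, and $u_t$ is linear in $(x^t,w^{t-1})$;
2. the $z_t$ are independent, $S_t=\operatorname{Cov}u_t$ is diagonal, and $\det(I+S_t)\le2^{2R}$;
3. $E[\xi\mid z^t]=E[\xi\mid y^t]$ for every linear form $\xi$ in $x$.

*Proof.* The innovation $y_t-E[y_t\mid y^{t-1}]$ is the sum of
$$E[y_t\mid x^t,y^{t-1}]-E[y_t\mid y^{t-1}]\quad\text{and}\quad e_t=y_t-E[y_t\mid x^t,y^{t-1}].$$
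By causality, $e_t$ is independent of $(x,y^{t-1})$. Both summands lie in the subspace supporting the innovation. On that subspace $\operatorname{Cov}e_t$ is nonsingular, because the information is finite.

Choose coordinates there that whiten $e_t$ and diagonalize the covariance of the first summand. Pad with independent standard noise up to dimension $n$. Then $I(x^t;y_t\mid y^{t-1})=\frac12\log\det(I+S_t)$, and the claims follow by induction on $t$. ∎

## 3. Unbiased quantization of an ellipsoid

For $S=\operatorname{diag}(\theta_1,\dots,\theta_n)\succeq0$, define
$$|u|_S^2=\sum_i\frac{u_i^2}{1+\theta_i},\qquad m=\sum_i\frac{\theta_i}{1+\theta_i}.$$
If $\det(I+S)\le2^{2R}$, then $m\le\min(n,2R)$.

**Lemma 5.** Suppose $\det(I+S)\le2^{2R}$. There is a probability measure $\mu$ on $\mathbb R^n$ such that for every $u$ with $|u|_S\le1$ there is a random vector $\nu$, with law measurable in $u$, satisfying:

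(a) $E\nu=0$, $\ E\langle h,\nu\rangle^2\le|h|^2/(m+1)$, and $E\langle h,\nu\rangle^4\le|h|^4$ for all $h$;

(b) the law $P_u$ of $u+\nu$ satisfies $dP_u/d\mu\le C(m+1)^{3/2}2^R$.

*Proof.* Put $\Gamma=S(I+S)^{-1}$, $L=2m+6$ and $a=(I+S)^{-1}u$, so $|a|\le1$. Let $\zeta\sim N(0,K)$ with $K=(I+Laa^\top)^{-1}$. Let $U$ be an independent uniform variable on $[0,1]$. Define
$$X=\zeta^\top\Gamma\zeta,\qquad \rho=\min(X,2m)+5+U\in[5,L],\qquad \nu=\zeta/\sqrt\rho.$$
Let $\mu$ be the law of $q$ when $\rho$ is instead uniform on $(0,L]$ and, given $\rho$, $q\sim N(0,(I+S)/\rho)$.

*(b)* We compare the two joint laws of $(\rho,q)$, with $q=u+\nu$ in the first. Writing $\zeta=\sqrt\rho\,(q-u)$, we have
$$\rho|q|_S^2=\rho|u|_S^2+2\sqrt\rho\,\langle a,\zeta\rangle+|\zeta|^2-X.$$
On the support of the first law, the ratio of the densities is therefore
$$L\sqrt{1+L|a|^2}\,\det(I+S)^{1/2}\exp\Bigl(\tfrac12(\rho|u|_S^2-X)+\sqrt\rho\,\langle a,\zeta\rangle-\tfrac L2\langle a,\zeta\rangle^2\Bigr).$$
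On that support $\rho\le X+6$, so the exponent is at most $3+\rho/(2L)\le7/2$. Integrating out $\rho$ gives (b).

*(a)* The law of $\nu$ is symmetric, and $E\langle h,\nu\rangle^4\le3|h|^4/25$.

For the second moment, write $\zeta=K^{1/2}Og$ with $g$ standard Gaussian and $O$ orthogonal, chosen so that $X=\sum\lambda_ig_i^2$. Here $0\le\lambda_i\le1$. Since $I-K\succeq0$ has trace at most one, $\lambda:=\sum\lambda_i\in[m-1,m]$. Also $\langle h,\zeta\rangle=\sum h_i'g_i$ with $|h'|\le|h|$.

Let $\varphi=1/(\min(X,2m)+5)\ge1/\rho$. It is even in each $g_i$ and nonincreasing in each $g_i^2$. Cross terms therefore vanish, and Chebyshev's association inequality gives
$$E\langle h,\nu\rangle^2\le\sum_i h_i'^2\,E[g_i^2\varphi]\le|h|^2E\varphi.$$

Put $f=1/(X+5)$. Gaussian integration by parts gives
$$1-5Ef=E[Xf]=\lambda Ef-2E\Bigl[f^2\sum\lambda_i^2g_i^2\Bigr]\ge(\lambda-2)Ef.$$
Thus $Ef\le1/(m+2)$.

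Next, $\varphi-f\le(X-2m)_+/(2m+5)^2$. If $m>0$, then $(X-2m)_+\le(X-\lambda)^2/(4m)$, and the right side has mean at most $1/2$. If $m=0$, then $X=0$. Hence
$$E\varphi\le\frac1{m+2}+\frac1{2(2m+5)^2}\le\frac1{m+1}.\qquad∎$$

## 4. The code for $R\ge1$

**Proposition 6.** Let $R\ge1$ and $\kappa=1+\min(n,2R)$. Then (1) is attained with $T=1$ and packets of at most $R+10\log\kappa+C$ bits.

*Proof.* Use Lemma 4, and let $m_t,\mu_t$ correspond to $S_t$ in Lemma 5. Then $m_t+1\le\kappa$. Let $\Lambda=C\kappa^{3/2}2^R\ge2^R$ be a common bound in Lemma 5(b). Set
$$\delta=\frac1{100\kappa^2},\qquad p=2+2\delta,\qquad J=C_1\kappa^3,$$
where $C_1$ is a sufficiently large absolute constant. Choose powers of two $N\in[J/\delta,2J/\delta)$ and $M\in[J\Lambda,2J\Lambda)$.

Let $\mathcal F_t$ be generated by the whole source and the shared randomness used up to time $t$. Fresh randomness is used at each time.

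### Step 1. The encoder's loop

The encoder generates substitutes $\tilde w_t$ for the noises $w_t$. For a linear function $\phi$ of $(x,w)$, write $\tilde\phi$ for the same function of $(x,\tilde w)$.

At time $t$ the encoder computes $\tilde u_t$ from $(x^t,\tilde w^{t-1})$. Starting from $k_0=0$, it takes the least integer $k_t\ge\max(0,k_{t-1}-N)$ such that
$$\sigma_t:=\tfrac14\,2^{\delta k_t}\ge|\tilde u_t|_{S_t}.$$

The seed supplies i.i.d. candidates from $\mu_t$, in batches of $M$. With $u=\tilde u_t/\sigma_t$, the encoder accepts each candidate $q$ with probability $\Lambda^{-1}(dP_u/d\mu_t)(q)$, using coins from the seed. Let $q_t$ be the first accepted candidate, and let $F_t$ be the number of wholly rejected batches before it. Set
$$\tilde z_t=\sigma_tq_t,\qquad \tilde w_t=\tilde z_t-\tilde u_t.$$

Given $\mathcal F_{t-1}$, the vector $q_t$ has law $P_u$ and is independent of $F_t$. In particular,
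$$E[\tilde w_t\mid\mathcal F_{t-1},F_t]=0.\tag{2}$$
Each trial succeeds with probability exactly $1/\Lambda$. So the $F_t$ are i.i.d., and $P(F_t\ge j)\le e^{-Jj}$.

### Step 2. Moments

We claim that for all $t$,
$$\|\sigma_t\|_p^2\le m_t+\tfrac12.\tag{3}$$

By Hölder's inequality, the vector $\nu$ of Lemma 5 satisfies $E|\langle h,\nu\rangle|^p\le|h|^p(m+1)^{-(1-\delta)}$. Hence $\|\langle h,\nu\rangle\|_p^2\le|h|^2\kappa^{2\delta}/(m+1)$. Therefore (3) at time $t$ implies
$$E\langle h,\tilde w_t\rangle^2\le\Bigl(1-\frac1{2\kappa}\Bigr)|h|^2,\qquad
\|\langle h,\tilde w_t\rangle\|_p^2\le\kappa^{2\delta}\Bigl(1-\frac1{2\kappa}\Bigr)|h|^2\le|h|^2.\tag{4}$$

We use the following martingale inequality [19]: if $p\ge2$ and $E[Y\mid X]=0$, then
$$\|X+Y\|_p^2\le\|X\|_p^2+(p-1)\|Y\|_p^2.$$
A centered Gaussian $G$ also satisfies $\|G\|_p^2\le(p-1)EG^2$.

Assume (3) holds before time $t$. Let $\phi=\phi_0+\sum_{s<t}\langle h_s,w_s\rangle$, where $\phi_0$ is a linear form in $x$. By (2) and (4),
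$$\|\tilde\phi\|_p^2\le(p-1)\Bigl(E\phi_0^2+\sum|h_s|^2\Bigr)=(p-1)E\phi^2.$$
Apply this to each coordinate of $u_t$. The triangle inequality in $L^{p/2}$ then gives $\bigl\||\tilde u_t|_{S_t}\bigr\|_p^2\le(p-1)m_t$.

By construction, $\sigma_t\le\max\bigl(\tfrac14,\ 2^{-J}\sigma_{t-1},\ 2^\delta|\tilde u_t|_{S_t}\bigr)$. Thus
$$\|\sigma_t\|_p^2\le\tfrac1{16}+4^{-J}\kappa+4^\delta(1+2\delta)m_t\le\tfrac18+(1+5\delta)m_t\le m_t+\tfrac12.$$
This proves (3) and (4) for all $t$.

### Step 3. Words and the queue

We first order the successful batch so that nearby positions describe nearby points. With $S_t=\operatorname{diag}(\theta_i)$, consider the grid
$$\mathcal G_t=3\mathbb Z^n\cap\prod_i\bigl[-\sqrt{1+\theta_i},\sqrt{1+\theta_i}\bigr].$$
It has at most $\prod\sqrt{1+\theta_i}\le M$ points. Every $u$ with $|u|_{S_t}\le1$ is within $3\sqrt n$ of it.

List the grid along a path with steps of length $3$. Insert each candidate of the batch after its nearest grid point, which we call its *anchor*. Each grid point is its own anchor. The resulting list has at most $2M$ entries, and consecutive entries have anchors at distance at most $3$.

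*Word $t$* consists of the following fields, in order:

- the integer $k_t-k_{t-1}+N\ge0$, written as a remainder modulo $N$ in $\log N$ bits and a quotient in unary;
- $F_t$ in unary;
- the position of $q_t$ in the list, counted from zero, in $\log M+1$ bits, most significant bit first.

Here the unary code of $j\ge0$ has $j+1$ bits. The words are self-delimiting, and words $1,\dots,t$ together with the seed determine $\tilde z^t$.

Put $b=\log(NM)+5$. The length $\ell_t$ of word $t$ satisfies
$$\ell_t-b\le(k_t-k_{t-1})/N+F_t-1.$$

Word $t$ joins a first-in first-out queue at time $t$. Then $b$ bits are sent from the queue, padded with zeros if it empties. Let $B_t$ be the number of bits left. It is a function of $\mathcal F_{t-1}$ and $F_t$. Since $B_t=(B_{t-1}+\ell_t-b)_+$,
$$B_t\le\frac{k_t}N+\max_{0\le s\le t}\sum_{i=s+1}^t(F_i-1).$$

Let $j\ge1$. By (3) and Markov's inequality, $P(k_t\ge Nj/2)\le16\kappa\,2^{-Jj}$. Since $Ee^{JF_i/2}\le2$, the maximum is at least $j/2$ with probability at most
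$$e^{-Jj/4}\sum_{i\ge1}(2e^{-J/2})^i\le e^{-Jj/4}.$$
For large $C_1$, it follows that
$$P(B_t\ge j)\le2^{-Jj/4}\qquad(j\ge1).\tag{5}$$

### Step 4. An unbiased stand-in for a late word

At time $t$ the decoder forms a rough value $\bar z_t$, which the encoder also knows. There are two cases, and the decoder can tell them apart.

*Case 1: $n\le2R$ and $B_t\le\log M$.* Only the last $B_t$ bits of the position are missing. The decoder sets them to zero and lets $\bar z_t$ be $\sigma_t$ times the anchor at the resulting position. Then
$$|\tilde u_t-\bar z_t|\le2|\tilde w_t|+\sigma_t\bigl(3\sqrt n+3\cdot2^{B_t}\bigr),$$
and $n\le\kappa$.

*Case 2: otherwise.* The decoder sets $\bar z_t=0$. Now either $R\le\kappa$ or $R\le B_t$, so
$$|\tilde u_t-\bar z_t|\le2^R\sigma_t\le2^{\kappa+B_t}\sigma_t.$$

Write $v_t=\tilde u_t-\bar z_t$. By (3) and (4), the two cases together give a random variable $Y_t$ with
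$$1+|v_t|\le2^{B_t}Y_t,\qquad\|Y_t\|_p\le2^{C\kappa},\tag{6}$$
where $C$ does not depend on $C_1$.

The seed also supplies independent variables $G\sim N(0,I_n)$ and $\tau>0$, the latter with density $f(\tau)=\delta(1+\tau)^{-1-\delta}$. In two extra bits, which bypass the queue, the encoder sends
$$\beta=\operatorname{sign}\langle G,v_t\rangle\,\mathbf 1\{\tau<|v_t|\}.$$
The decoder forms $\hat v_t=\sqrt{\pi/2}\,\beta G/f(\tau)$. Averaging over $(G,\tau)$ only,
$$E\hat v_t=v_t,\qquad E\langle h,\hat v_t\rangle^2=\frac\pi2|h|^2\int_0^{|v_t|}\frac{d\tau}{f(\tau)}\le\frac{|h|^2}\delta(1+|v_t|)^{2+\delta}.$$

Until word $t$ has arrived in full, the decoder uses $\bar z_t+\hat v_t$ in place of $\tilde z_t$. The error is
$$\varepsilon_t=\tilde z_t-\bar z_t-\hat v_t=\tilde w_t+(v_t-\hat v_t).$$
By (2), $E[\varepsilon_t\mid\mathcal F_{t-1},F_t]=0$. So the error stays centered after conditioning on $B_t$.

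For $j\ge1$, Hölder's inequality with (4), (5) and (6) gives
$$\begin{aligned}
E[\langle h,\varepsilon_t\rangle^2;B_t=j]
&\le E[\langle h,\tilde w_t\rangle^2;B_t=j]+\delta^{-1}8^j|h|^2E[Y_t^{2+\delta};B_t=j]\\
&\le|h|^2\,2^{C\kappa}\,8^j\,P(B_t=j)^{\delta/3}\\
&\le|h|^2\,2^{-8\kappa j}.
\end{aligned}\tag{7}$$
The last step holds for large $C_1$, because $\delta J=C_1\kappa/100$.

### Step 5. The estimate

Fix $t$ and $\xi$. In the Gaussian model, write
$$\hat\xi=E[\xi\mid z^t]=\sum_{s\le t}\langle c_s,z_s\rangle,\qquad \xi-\hat\xi=\phi_0+\sum_{s\le t}\langle h_s,w_s\rangle,$$
where $\phi_0$ is a linear form in $x$. Put $V=\sum|h_s|^2=\operatorname{Var}(\hat\xi\mid x)$. Then $\operatorname{Var}(\xi\mid y^t)=E\phi_0^2+V$.

We claim that
$$|c_{t-d}|^2\le2^{4Rd}\,V\qquad(0\le d<t).\tag{8}$$
For $d=0$ this holds because $h_t=-c_t$.

For $d\ge1$, put $s=t-d$ and $Z=(z_s,\dots,z_t)$. Its covariance $\Sigma$ satisfies $\Sigma\succeq I$ and $\det\Sigma\le2^{2R(d+1)}$. Given $(x,w^{s-1})$, the vector $Z$ is a constant plus a unit triangular transform of $(w_s,\dots,w_t)$. Its conditional covariance $\Sigma'\preceq\Sigma$ therefore has determinant one.

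The eigenvalues of $\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$ are thus at most one, and their product is at least $2^{-2R(d+1)}$. Hence $\Sigma'\succeq2^{-2R(d+1)}I$, and
$$V\ge\operatorname{Var}(\hat\xi\mid x,w^{s-1})\ge2^{-2R(d+1)}|c_s|^2.$$
This proves (8).

Word $s$ has arrived by time $t$ exactly when $B_s\le(t-s)b$. The decoder can therefore compute $\sum_s\langle c_s,\tilde z_s\rangle-e$, where
$$e=\sum_{s\le t}\langle c_s,\varepsilon_s\rangle\,\mathbf 1\{B_s>(t-s)b\}.$$
The summands of $e$ are martingale differences for $(\mathcal F_s)$. By (7), (8) and $b\ge R$,
$$Ee^2\le V\sum_{d\ge0}2^{4Rd}\sum_{j>db}2^{-8\kappa j}\le4\cdot2^{-8\kappa}V\le\frac V{(4\kappa)^2}.$$

The error of this estimate is
$$\phi_0+\Bigl(\sum_s\langle h_s,\tilde w_s\rangle+e\Bigr).$$
The bracket has mean zero given $x$, so it is orthogonal to $\phi_0$. By (4), its $L^2$ norm is at most
$$\sqrt V\Bigl(\sqrt{1-\tfrac1{2\kappa}}+\tfrac1{4\kappa}\Bigr)\le\sqrt V.$$
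This proves (1).

Finally, $N\le C\kappa^5$ and $M\le C\kappa^{9/2}2^R$. So the packet length $b+2$ is at most $R+10\log\kappa+C$. ∎

## 5. Low rates, and the proof of Theorem 2

For $R>1/3$, apply Proposition 6 with $\max(R,1)$ in place of $R$.

Now let $R\le1/3$ and $T=\lfloor1/(3R)\rfloor$. Choose $t_1$ uniformly from $\{1,\dots,T\}$ as part of the seed. Put $t_k=t_1+(k-1)T$ for $k\ge1$, and $t_0=0$. With fresh standard Gaussian noises $w_s'$, define the sharper measurements
$$z_s'=u_s+w_s'/\sqrt{2T}.$$

For a fixed phase, form the blocks
$$X_k=(x_s)_{t_{k-1}<s\le t_k},\qquad Y_k=\bigl((z_s)_{t_{k-1}<s\le t_k},\ z'_{t_k}\bigr).$$
Then $Y$ is causal with respect to $X$. Bound $h(Y_k\mid Y^{k-1})$ by the sum of the marginal entropies, and subtract the entropies of the fresh noises. This gives
$$I(X^k;Y_k\mid Y^{k-1})\le TR+\tfrac12\log\det(I+2TS_{t_k})\le3TR\le1.$$

Apply Proposition 6 to $(X,Y)$ with rate $1$. Here $\kappa\le3$ whatever the block dimension, so the packet length is at most an absolute constant $b_0$. Sending the packets at the times $t_k$ gives rate $b_0/T\le6b_0R\le C\,\mathsf g(n,R)$.

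It remains to check (1). Fix $\xi$. Put $P_s=\operatorname{Var}(\xi\mid z^s)$, with $P_s=\operatorname{Var}\xi$ for $s\le0$, and put $d_s=P_{s-1}-P_s$.

For $s\ge1$, both $z_s$ and $z_s'$ are independent of $z^{s-1}$, and they have the same covariance $\gamma\in\mathbb R^n$ with $\xi$. With $S_s=\operatorname{diag}(\theta_i)$,
$$d_s=\sum_i\frac{\gamma_i^2}{1+\theta_i},\qquad P_{s-1}-\operatorname{Var}(\xi\mid z^{s-1},z_s')=\sum_i\frac{\gamma_i^2}{\theta_i+1/(2T)}.$$
Since $\theta_i/(1+\theta_i)\le2R\ln2\le1/(2T)$, the second sum is at least $Td_s$.

So if the last packet up to time $t$ was sent at time $s$, the decoder's error is at most $P_{s-1}-Td_s$. If we extend the schedule to nonpositive times, this also holds when $s\le0$. The time $s$ is uniform on $\{t-T+1,\dots,t\}$. The mean error is therefore at most
$$\frac1T\sum_{s=t-T+1}^t(P_{s-1}-Td_s)\le P_{t-T}-(P_{t-T}-P_t)=P_t.\qquad∎$$

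## 6. Stationary sources

Theorem 2 requires an information bound at every step, including the initial transient. The next proposition provides one. It also gives a Gaussian counterpart of the stationarity theorem of [1] without a Markov hypothesis. The random offset in its proof goes back to [3].

**Proposition 7.** Let $x$ be stationary Gaussian in $\mathbb R^n$. Let $D'>D$ and $R'>R^{\rm it}(D)$. There is a Gaussian observation $y$ of dimension $n$ and rate $R'$, jointly stationary with $x$ after finitely many samples, such that
$$\limsup_tE\bigl|x_t-E[x_t\mid y^t]\bigr|^2<D'.$$

*Proof.* Extend $x$ to a two-sided stationary process. Choose $R_1<R'$, a length $N$, and a causal channel on blocks of length $N$ with information at most $NR_1$ and average distortion below $D'$.

Apply this channel independently to consecutive blocks, with a uniform random offset, and subtract the mean of the output. The resulting process $v$ is jointly stationary with $x$ and satisfies
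$$E|x_t-v_t|^2<D',\qquad I(x;v^L)\le(L+2N)R_1.$$

By causality, $E[v_t\mid x]$ depends only on $x_{t-N+1},\dots,x_t$. Any linear form in $x$ orthogonal to these samples is independent of them, and so is uncorrelated with $v_t$.

Replace $(x,v)$ by a jointly Gaussian pair with the same covariances. Since $x$ is Gaussian, the maximum-entropy property shows that this does not increase the mutual information between finite blocks. Add a small independent white noise to the second process, and call the result $g$. Then $E|x_t-g_t|^2<D'$ and
$$g_t=\sum_{j=0}^{N-1}H_jx_{t-j}+e_t,$$
where $e$ is stationary Gaussian and independent of $x$.

Moreover, $h(g^L)-h(e^L)\le(L+2N)R_1$. Because of the white noise, both differential entropy rates are finite, and $\bar h(g)-\bar h(e)\le R_1$. Choose $k$ such that
$$h(g_t\mid g_{t-k},\dots,g_{t-1})-\bar h(e)\le R'.$$

Put $y_t=0$ for $t<N+k$. For $t\ge N+k$, let
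$$y_t=g_t-E[g_t\mid g_{t-k},\dots,g_{t-1}]=g_t-\sum_{i=1}^kA_ig_{t-i}.$$
This is a linear function of $x_1,\dots,x_t$ plus noise independent of $x$, so $y$ is causal. Also
$$I(x^t;y_t\mid y^{t-1})\le h(y_t)-h(e_t\mid e_{t-1},e_{t-2},\dots)\le R'.$$

Finally, the recursion $\hat g_t=y_t+\sum A_i\hat g_{t-i}$, started from zero, gives $\hat g_t-g_t\to0$ in $L^2$. This is Whittle's stability theorem [20], and we recall the argument. The companion matrix $F$ and the covariance $\Sigma$ of $(g_t,\dots,g_{t-k+1})$ satisfy
$$\Sigma=F\Sigma F^\top+\operatorname{diag}(\operatorname{Cov}y_t,0,\dots,0),\qquad\operatorname{Cov}y_t\succ0.$$
A left eigenvector of $F$ with eigenvalue of modulus at least one must therefore have first block zero. The companion structure then forces all its blocks to vanish, which is impossible. So $F$ is stable, and the distortion claim follows. ∎

**Proof of Theorem 1(a).** The function $R^{\rm it}$ is finite on $(0,\infty)$, as one sees by adding white noise to the source. It is convex, because mixtures of causal channels are causal. Hence it is continuous there.

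Given $R'>R^{\rm it}(D)$, choose $D_0<D$ with $R^{\rm it}(D_0)<R'$. Proposition 7 and Theorem 2 give a randomized $(b,T)$-code of rate at most $R'+C\,\mathsf g(n,R')$ whose distortion is strictly below $D$.

Choose a multiple $L$ of $T$ such that the average distortion over $1,\dots,L$ is at most $D$. By Fubini's theorem, this remains true for some fixed value of the seed. Repeat that deterministic code on consecutive blocks of length $L$. By stationarity, the result is a deterministic $(b,T)$-code of distortion at most $D$. Now let $R'\downarrow R^{\rm it}(D)$. ∎

## 7. Proof of Theorem 3

The encoder knows the past controls. It can therefore compute the uncontrolled Gaussian state, defined by $x_1=s_1$ and $x_{t+1}=Ax_t+v_t$.

Choose a feasible $P$ in the definition of $\mathcal R(\gamma)$ and $\beta\in(0,1)$ such that, with $P_+=APA^\top+W$,
$$\tfrac12\log\det(\beta^{-1}P_+P^{-1})\le R.$$
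Choose $\lambda_1\ge1$ with $\operatorname{Cov}x_1\preceq\lambda_1P_+$, and set $\lambda_{t+1}=\max(1,\beta\lambda_t)$. Let $y_t$ be $\Psi_t^{1/2}x_t$ plus independent standard Gaussian noise, where
$$\Psi_t=\lambda_t^{-1}\bigl(\beta^{-1}P^{-1}-P_+^{-1}\bigr)\succeq0.$$

Suppose $\operatorname{Cov}(x_t\mid y^{t-1})\preceq\lambda_tP_+$. The Kalman formulas give
$$I(x^t;y_t\mid y^{t-1})\le R,\qquad\operatorname{Cov}(x_t\mid y^t)\preceq\beta\lambda_tP,\qquad\operatorname{Cov}(x_{t+1}\mid y^t)\preceq\lambda_{t+1}P_+.$$
By induction, $y$ has rate $R$. Since $\lambda_t=1$ eventually, $\operatorname{Cov}(x_t\mid y^t)\preceq P$ for all large $t$.

Apply Theorem 2 and use the control $a_t=K\,E[s_t\mid\mathcal D_t]$. The decoder knows $s_t-x_t$. So by (1), the error in estimating $s_t$ has covariance at most $P$ for all large $t$.

Completing the square with the Riccati equation bounds the expected total cost up to time $L$ by
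$$E[s_1^\top\Pi s_1]+L\operatorname{tr}(W\Pi)+\sum_{t\le L}E\bigl[(a_t-Ks_t)^\top(B^\top\Pi B+\Phi)(a_t-Ks_t)\bigr].$$
The long-run cost is therefore at most $\operatorname{tr}(W\Pi)+\operatorname{tr}(\Theta P)\le\gamma$. ∎

## 8. Proof of Theorem 1(b)

In the proofs of this section, information is in nats and $r=R\ln2$. We write $y_t=f_t(x^t,\omega)$ for a reproduction of finite rate, and $d_t=E|x_t-y_t|^2$.

### 8.1 A scalar source

For a memoryless scalar Gaussian source the gap is $o(R)$ as $R\to0$ [22]. The following example therefore uses memory.

**Lemma 8.** For every $R>0$ there is a scalar stationary Gauss–Markov source with $R^{\rm it}(1)=R$ and $R^{\rm op}(1)\ge R+c\min(R,1)$.

*Proof.* Take the stationary first-order autoregression with coefficient $a=e^{-r}$ and innovation variance $W=e^{2r}-e^{-2r}$. The known formula $R^{\rm it}(D)=\max\{0,\frac12\ln(a^2+W/D)\}$ [2, 3] gives $r$ nats at $D=1$.

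Let $T=\lceil1/r\rceil$. Suppose $y$ has distortion at most $1$ and rate at most $r+\epsilon/T$, where $\epsilon>0$. We show that $\epsilon$ is bounded below by an absolute constant.

Let $\mathcal Y_t=\sigma(\omega,y^t)$. Let $p_t$ and $p_t^-$ be the densities of $x_t$ given $\mathcal Y_t$ and $\mathcal Y_{t-1}$, respectively. Let $\psi_t$ and $\psi_t^-$ be the densities of $N(y_t,1)$ and $N(ay_{t-1},e^{2r})$. Define
$$\iota_t=-\ln P(y_t\mid\mathcal Y_{t-1}),\qquad \ell_t=\ln\frac{\psi_t}{\psi_t^-}(x_t),\qquad \eta_t=\ln\frac{p_t}{\psi_t}(x_t),$$
and put $G_t=E[\iota_t-\ell_t]$ and $\Delta_t=E\eta_t\ge0$.

*Finding a nearly Gaussian block.* Direct calculation gives
$$E\ell_t=r+\tfrac12(1-d_t)-\tfrac12e^{-4r}(1-d_{t-1}).$$
Let $L\to\infty$ along times with $d_L\le2$. The assumptions on rate and distortion give
$$\frac1L\sum_{t=2}^LG_t\le\frac\epsilon T+o(1).\tag{9}$$

The source transition maps $p_{t-1}$ to $p_t^-$ and $\psi_{t-1}$ to $\psi_t^-$. After standardization it is the Ornstein–Uhlenbeck kernel with correlation $e^{-2r}$. By the Gaussian logarithmic Sobolev inequality [21], such a kernel contracts relative entropy to the standard Gaussian by the square of the correlation.

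Since $E\iota_t\ge I(x_t;y_t\mid\mathcal Y_{t-1})=E\ln(p_t/p_t^-)(x_t)$, we obtain
$$G_t\ge\Delta_t-e^{-4r}\Delta_{t-1}.\tag{10}$$
Also $T(1-e^{-4r})\ge1-e^{-4}>1/2$. So (9) and (10) give $L^{-1}\sum_{t\le L}\Delta_t\le2\epsilon+o(1)$.

For $1\le s<L$, put
$$K_s=\Delta_s+\sum_{s<t\le\min(s+T,L)}G_t.$$
By (10), $K_s\ge0$. The average of $K_s+\Delta_s$ over $s$ is at most $5\epsilon+o(1)$. Hence, for large $L$, some $s\le L-T$ has $K_s+\Delta_s\le6\epsilon$. Fix this $s$, and let $\iota$ and $\ell$ be the sums of $\iota_t$ and $\ell_t$ over $s<t\le s+T$.

*A comparison law.* Let $\mathsf P$ be the true law of $(\omega,y^{s+T},x^{s+T})$. Define $\mathsf Q$ by keeping the law of $(\omega,y^{s+T})$ and drawing the source backwards:

1. Draw $x_{s+T}$ from $\psi_{s+T}$.
2. For $t=s+T,\dots,s+1$, draw $x_{t-1}$ from the density $\psi_{t-1}(x_{t-1})\,p(x_t\mid x_{t-1})/\psi_t^-(x_t)$. This density is Gaussian, with fixed variance and with mean affine in $x_t$ of slope $e^{-3r}$.
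3. Draw $x^{s-1}$ from its true conditional law given $(x_s,\mathcal Y_s)$.

Under $\mathsf Q$, the conditional density of $x^{s+T}$ is $p(x^{s+T}\mid\mathcal Y_s)\,e^{\ell-\eta_s}$ wherever $p_s(x_s)>0$. Under $\mathsf P$ it is $p(x^{s+T}\mid\mathcal Y_s)\,e^{\iota}$ on its support, because $y$ is a function of $(x,\omega)$. Therefore
$$\ln\frac{d\mathsf P}{d\mathsf Q}=\iota-\ell+\eta_s,\qquad D(\mathsf P\|\mathsf Q)=K_s.$$

Pinsker's inequalities say that relative entropy $K$ bounds total variation by $\sqrt{K/2}$ and the mean absolute log-likelihood ratio by $K+\sqrt{2K}$. Applying the second bound to $K_s$ and to $\Delta_s$ gives $E_{\mathsf P}|\iota-\ell|\le C\sqrt\epsilon$ for $\epsilon\le1$. Markov's inequality and the first bound then give
$$\mathsf Q\bigl(|\iota-\ell|\le\epsilon^{1/4}\bigr)\ge1-C\epsilon^{1/4}.\tag{11}$$

*Anticoncentration.* Under $\mathsf Q$, condition on $\mathcal Y_{s+T}$ and on the noises used in the backward draws. Then $\iota$ is fixed, while $\ell$ is a quadratic polynomial in the standard normal variable $x_{s+T}-y_{s+T}$. Its leading coefficient has absolute value
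$$\tfrac12(1-e^{-2r})\sum_{j=0}^{T-1}e^{-6rj}\ge\frac{1-e^{-6}}6.$$
The probability in (11) is therefore at most $C\epsilon^{1/8}$. This forces $\epsilon\ge c$. Since $1/T\ge\min(r,1)/2$, the lemma follows. ∎

### 8.2 A vector source

The next lemma is a Gaussian, entropy-coded form of the familiar $\frac12\log k$ redundancy of block codes [23].

**Lemma 9.** Let $3\le k\le R$. For the i.i.d. $N(0,I_k)$ source and $D=k\vartheta$, where $\vartheta=2^{-2R/k}$, we have $R^{\rm it}(D)=R$ and $R^{\rm op}(D)\ge R+\frac12\log k-C$.

*Proof.* For a memoryless source, $R^{\rm it}$ equals Shannon's function. This gives the first claim.

Given $(x^{t-1},\omega)$, the variable $y_t$ is a quantizer of $x_t$. Consider one cell $A$, with probability $\alpha$ and reproduction $y$. Let $\phi$ and $\psi$ be the densities of $N(0,I)$ and $N(y,\vartheta I)$, and put
$$\ell(x)=\ln\frac\psi\phi(x)=r-\frac{|x-y|^2}{2\vartheta}+\frac{|x|^2}2.$$

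Under $\psi$, take $k-1$ coordinates orthogonal to $y$. They contribute to $\ell$ an independent summand distributed as $-\frac12(1-\vartheta)\chi^2_{k-1}$. Since $\vartheta\le1/4$, the density of $\ell$ under $\psi$ is at most $f=C/\sqrt k$. Hence
$$P_\phi(\ell>u)=E_\psi[e^{-\ell};\ell>u]\le fe^{-u}.$$

For every $u$, it follows that $E_\phi[\ell\mid A]\le u+fe^{-u}/\alpha$. Taking $u=\ln(f/\alpha)$ and averaging over the cells gives
$$H(y_t\mid x^{t-1},\omega)\ge r-\frac{d_t}{2\vartheta}+\frac k2+\ln\frac1f-1.$$
Now use $H(y^L\mid\omega)\ge\sum_{t\le L}H(y_t\mid x^{t-1},\omega)$ and the distortion constraint. ∎

### 8.3 Conclusion of the proof

If $\min(n,R)$ exceeds a sufficiently large absolute constant, apply Lemma 9 with $k=\lfloor\min(n,R)\rfloor$. Otherwise $\mathsf g(n,R)\le C\min(R,1)$, and Lemma 8 applies. In both cases, pad the source with zero coordinates up to dimension $n$. This changes neither $R^{\rm it}$ nor $R^{\rm op}$. ∎

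## References

1. M. S. Derpich, M. A. Guerrero, J. Østergaard, *Stationarity in the realizations of the causal rate-distortion function for one-sided stationary sources*, arXiv:1804.03784.
2. M. S. Derpich, J. Østergaard, *Improved upper bounds to the causal quadratic rate-distortion function for Gaussian stationary sources*, IEEE Trans. Inf. Theory 58 (2012).
3. A. K. Gorbunov, M. S. Pinsker, *Nonanticipatory and prognostic epsilon entropies and message generation rates*, Probl. Inf. Transm. 9 (1973); *Prognostic epsilon entropy of a Gaussian message and a Gaussian source*, ibid. 10 (1974).
4. D. L. Neuhoff, R. K. Gilbert, *Causal source codes*, IEEE Trans. Inf. Theory 28 (1982).
5. R. Zamir, Y. Kochman, U. Erez, *Achieving the Gaussian rate-distortion function by prediction*, IEEE Trans. Inf. Theory 54 (2008).
6. T. Tanaka, K. H. Johansson, T. Oechtering, H. Sandberg, M. Skoglund, *Rate of prefix-free codes in LQG control systems*, arXiv:1604.01227.
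7. P. A. Stavrou, J. Østergaard, C. D. Charalambous, *Zero-delay rate distortion via filtering for vector-valued Gaussian sources*, arXiv:1810.00298.
8. V. Kostina, B. Hassibi, *Rate-cost tradeoffs in control*, arXiv:1612.02126; *Part II: achievable scheme*, arXiv:1612.02128.
9. E. U. Atay, V. Chandrasekaran, V. Kostina, *Rate-cost tradeoffs in nonlinear control*, arXiv:2604.20369.
10. G. N. Nair, R. J. Evans, *Stabilizability of stochastic linear systems with finite feedback data rates*, SIAM J. Control Optim. 43 (2004).
11. A. Khina et al., *Algorithms for optimal control with fixed-rate feedback*, arXiv:1809.04917.
12. J. Keeler, S. Yüksel, *An asymptotically optimal two-part fixed-rate coding scheme for networked control with unbounded noise*, IEEE Trans. Inf. Theory (2023).
13. P. A. Stavrou, J. Østergaard, *Fixed-rate zero-delay source coding for stationary vector-valued Gauss-Markov sources*, Data Compression Conference, 2018.
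14. V. S. Borkar, S. K. Mitter, A. Sahai, S. Tatikonda, *Sequential source coding: an optimization viewpoint*, CDC–ECC, 2005.
15. T. Tanaka, P. Mohajerin Esfahani, S. K. Mitter, *LQG control with minimum directed information: semidefinite programming approach*, arXiv:1510.04214.
16. T. Cuvelier, T. Tanaka, R. W. Heath Jr., *Time-invariant prefix coding for LQG control*, arXiv:2204.00588.
17. P. Harsha, R. Jain, D. McAllester, J. Radhakrishnan, *The communication complexity of correlation*, IEEE Trans. Inf. Theory 56 (2010).
18. F. Jelinek, *Buffer overflow in variable length coding of fixed rate sources*, IEEE Trans. Inf. Theory 14 (1968).
19. E. Rio, *Moment inequalities for sums of dependent random variables under projective conditions*, J. Theoret. Probab. 22 (2009).
20. P. Whittle, *On the fitting of multivariate autoregressions, and the approximate canonical factorization of a spectral density matrix*, Biometrika 50 (1963).
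21. L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975).
22. D. Marco, D. L. Neuhoff, *Low-resolution scalar quantization for Gaussian sources and squared error*, IEEE Trans. Inf. Theory 52 (2006).
23. Z. Zhang, E.-H. Yang, V. K. Wei, *The redundancy of source coding with a fidelity criterion. Part one: known statistics*, IEEE Trans. Inf. Theory 43 (1997).
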